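# On the Gaussian law of ranked cluster masses at critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the mass of the $r$th largest cluster, at large rank $r$, for critical site percolation on $L\times L$ square and triangular lattices. We prove a local Gaussian law with an explicit error bound, uniformly in $L$ and $r$. The relative width is of order $r^{-1/2}$, so different ranks cannot be collapsed with a single scaling variable. On the triangular lattice we obtain the exact scaling form. The exponent $\zeta$ relating the height of the peak to its position is $139/91$, and the mass freezes onto at most three values beyond rank $L^{182/139+o(1)}$.

---

At the percolation threshold a lattice carries clusters of all sizes. The largest cluster in a system of side $L$ has mass of order $L^D$, where $D$ is the fractal dimension. When the clusters are ranked by mass, simulations and scaling arguments [1,2] indicate that in two dimensions the $r$th mass $M_r$ obeys

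$$\langle M_r\rangle/L^D\propto r^{-\lambda},\qquad \lambda=D/2. \tag{1}$$

Sen [3] simulated the density $\mathcal P(x,r)$ of the scaled mass $x$ on the square lattice. For large ranks she proposed

$$\mathcal P(x,r)\approx r^{y\zeta}g(xr^{y}), \tag{2}$$

with $g$ Gaussian and $y$ close to $\lambda$. The exponent $\zeta\approx1.25$ was measured from the peaks, through $\mathcal P_{\max}\propto x_{\max}^{-\zeta}$. She observed that (1) and (2) together suggest $\zeta=1$, and left the discrepancy open.

The rigorous results known to us concern a fixed rank. They give the order of $M_r$ [4,5], the order of the gaps between successive masses [6,7], and, on the triangular lattice, a limit law for each fixed $r$ [8]. That law is not explicit. Central limit theorems are known for the total number of clusters [9], which is dominated by microscopic ones. Here we find the law of $M_r$ for growing rank, down to the probability of a single value.

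*The model and the scaling form.* Both lattices are drawn on $\mathbb Z^2$, the triangular one by adding a diagonal to each face. Sites are open independently with probability $p_c$. The finite lattice $\mathbb T$ is $\mathbb Z^2$ modulo $(0,L)$ and either $(L,0)$ (periodic boundary conditions) or $(L,1)$ (helical, as in [3]).

Distances use the maximum norm. The box of radius $n$ about $z$ is $B(z,n)$, and $B(n)=B(0,n)$. A site has an *arm* of length $n$ if an open path joins it to distance $n$. Let $\pi(n)$ be the probability of this in the plane, and put $s(n)=n^2\pi(n)$. Positive constants $c,C$ may change from line to line, $\asymp$ denotes equality up to such constants, and $\sim$ means that the ratio tends to one. Integer parts are omitted.

We use the Russo–Seymour–Welsh (RSW), Harris and van den Berg–Kesten (BK) inequalities. We also use their standard consequence [10] that, for some $\alpha>0$,

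$$c\,(h/n)^{1/2}\le \pi(n)/\pi(h)\le C(h/n)^{\alpha},\qquad 1\le h\le n. \tag{3}$$

In particular $c(n/h)^{3/2}\le s(n)/s(h)\le(n/h)^2$.

Let $N_m$ be the number of clusters of $\mathbb T$ with mass at least $m$. Put $\nu(m)=\mathbb EN_m$, $v(m)=\operatorname{Var}N_m$ and $k(m)=\nu(m)-\nu(m+1)$. For a rank $r$ define

$$\mu=\max\{m:\nu(m)\ge r\},\qquad \sigma=\sqrt{v(\mu)}\,/\,k(\mu). \tag{4}$$

We set $M_r=0$ if there are fewer than $r$ clusters. The standard normal density is $\varphi$.

**Theorem 1.** *On either lattice there are $r_0,c_0>0$ such that, for $r_0\le r\le c_0L^2$, we have $\mu\asymp s(L/\sqrt r)$ and $\sigma\asymp\mu/\sqrt r$, and*

$$\sup_m\Big|\sigma\,\mathbb P(M_r=m)-\varphi\Big(\frac{m-\mu}{\sigma}\Big)\Big|\le C\Big(\frac{\log^4r}{\sqrt r}+\frac1\sigma\Big), \tag{5}$$

$$\mathbb P(|M_r-\mu|\ge2)\le C\sigma^2. \tag{6}$$

In the next theorem and its proof, $\pi(n)$ is normalised as in [8]. It is the probability of reaching the boundary of the Euclidean square $\Lambda_n=[-n,n]^2$ in the equilateral embedding. This changes $s$ only by bounded factors.

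**Theorem 2.** *On the triangular lattice let $\lambda=91/96$. There are $A,\kappa\in(0,\infty)$ such that $\mu\sim A\,s(L/\sqrt r)$ and $\sigma\sim\kappa\mu/\sqrt r$ as $r\to\infty$ and $L^2/r\to\infty$. With $x=m/s(L)$ and $\mathcal P(x,r)=s(L)\,\mathbb P(M_r=m)$,*

$$\lim_{r\to\infty}\limsup_{L\to\infty}\,\sup_m\Big|\kappa A\,r^{-\lambda-1/2}\,\mathcal P(x,r)-\varphi\Big(\frac{\sqrt r}{\kappa}\Big(\frac{xr^\lambda}{A}-1\Big)\Big)\Big|=0. \tag{7}$$

We shall show that $k(m)$ varies smoothly with $m$ and that cluster counts obey a local limit theorem. An exact identity for $\mathbb P(M_r=m)$ then combines these two facts.

Let $\ell=\ell(m)$ be the least $n$ with $s(n)\ge m$, and put $u=u(m)=(L/\ell)^2$. Then $s(\ell)\asymp m$ and $m\,u(m)\asymp L^2\pi(\ell)$. Call $m$ *admissible* if $m\ge m_0$ and $u(m)\ge u_0$. The constants $m_0,u_0$ are large, and will be enlarged finitely many times.

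*Moment bounds.* The following estimates are of a standard kind [4,11].

**Lemma 1.** *Fix $a\ge1$, on which the constants may depend.*

(i) *The number $V$ of sites of $B(an)$ with an arm of length $n$ satisfies $\|V\|_p\le Cp\,s(n)$ for all integers $p\ge1$.*

(ii) *The box $B(n)$ contains an open connected set of $m$ sites with probability at most $C(s(n)/m)^2$.*

(iii) *Let $F$ have diameter at most $an$. In any induced subgraph, the number of clusters that meet $F$ and have diameter at least $n$ has $p$-norm at most $C_p$. If $n\ge\ell$, the number that meet $F$ and have mass at least $m$ has $p$-norm at most $C_p(n/\ell)^2$.*

(iv) *For every $b$ and all large $n$, with probability at least $c(b)>0$, some cluster of $B(3n)$ meets $\partial B(2n)$ and has at least $b\,s(n)$ sites in $B(n)$.*

*Proof.* Expand $V^p$ over $p$-tuples of sites. Point each member to the nearest other member, choosing the lowest index in a tie. Let $d_i$ be the smaller of this distance and $n$. Arms of lengths $d_i/3$ lie in disjoint boxes, so the tuple has probability at most $\prod_i\pi(d_i/3)$, where $\pi(0)=1$.

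There are at most $p^p$ pointer graphs, and each component is a two-cycle with trees attached. By (3), summing over the position of a leaf gives a factor $Cs(n)$, and summing over a two-cycle gives $Cs(n)^2$. This proves (i). Applied to tuples of connected pairs, the same argument gives $\|\sum_{\mathcal C}|\mathcal C|^2\|_p\le C_ps(n)^2$ for the clusters $\mathcal C$ of $B(n)$. This implies (ii).

Distinct clusters of diameter at least $n$ give disjoint crossings of boundedly many annuli, so RSW and BK prove the first part of (iii). For the second part, cover $F$ by $O((n/\ell)^2)$ boxes $B(z,\ell)$. A cluster meeting such a box either has diameter at least $\ell$ or lies in $B(z,2\ell)$. Those of the latter kind with mass at least $m$ number at most $m^{-2}\sum|\mathcal C|^2$, the sum being over the clusters of $B(z,2\ell)$.

For (iv), let $h=\delta n$. Ask for an open circuit in $B(z,2h)\setminus B(z,h)$ for every $z\in h\mathbb Z^2\cap B(2n+h)$. These circuits form a connected set that meets $\partial B(2n)$. It is joined to every site of $B(n)$ with an arm of length $4h$. By (3), the mean number of such sites exceeds $2b\,s(n)$ if $\delta$ is small. Now use (i) with the Paley–Zygmund, RSW and Harris inequalities. ∎

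Parts (i) and (iii) carry over to $\mathbb T$ by covering with planar boxes.

*The mass inside a circuit.* Following Járai [6] and van den Berg and Conijn [7], we extract independent contributions to a cluster by conditioning outside open circuits. We shall do so at a different scale for each Fourier frequency.

A *block* of scale $\rho$ is a box $B(z,2\rho)$. Its *circuit* is the outermost open circuit around $B(z,\rho)$ in $B(z,2\rho)\setminus B(z,\rho)$, if one exists. Given that the circuit is $\gamma$, the sites inside it are independent. Let $Y_\gamma$ be the number of them joined to $\gamma$.

Call $\gamma$ *tame* if $\mathbb EY_\gamma^4\le C_1s(\rho)^4$. The sites counted by $Y_\gamma$ have arms of length $\rho$. By Lemma 1(i) and Markov's inequality, a block therefore has a circuit that is not tame with probability at most $\varepsilon=C/C_1$. We fix $C_1$ so large that $\varepsilon$ is smaller than two RSW constants appearing below.

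**Lemma 2.** *There is $\theta<1$ with the following property. For each $0<|t|\le\pi$ there is a scale $\rho(t)$, with $s(\rho(t))\asymp1/|t|$, at which every tame circuit satisfies $|\mathbb Ee^{itY_\gamma}|\le\theta$.*

*Proof.* Write $Y_\gamma=Y_{\rm in}+Y_{\rm out}$, where $Y_{\rm in}$ counts the sites in $B(z,\rho/2)$. Let $\mathcal E$ be the decreasing event that no open path joins this box to $\partial B(z,\rho)$. On $\mathcal E$ we have $Y_{\rm in}=0$. Harris' inequality applied to $Y_{\rm out}$ gives

$$\operatorname{Cov}(Y_\gamma,1_{\mathcal E})\le-\mathbb P(\mathcal E)\,\mathbb EY_{\rm in}\le-c\rho^2\pi(3\rho).$$

Hence $\operatorname{Var}Y_\gamma\ge c\,s(\rho)^2$ for $\rho\ge\rho_0$. Since $\cos x\le1-x^2/2+x^4/24$, tameness gives

$$|\mathbb Ee^{itY_\gamma}|^2\le1-c\,t^2s(\rho)^2+Ct^4s(\rho)^4.$$

For small $t$, choose $\rho$ so that $|t|s(\rho)$ is of the order of a small constant. For the remaining $t$, take $\rho=\rho_0$. There are then finitely many circuits, and for each of them $Y_\gamma$ takes both values $0$ and $1$. ∎

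Now tile a planar region with blocks of scale $\rho$. Suppose that some sites have been revealed and the others are still independent. Suppose also that the revealed sites include an open path $\eta$ of diameter at least $100\rho$. Call a block $B(z,2\rho)$ *free* if:

- it misses $\eta$, but an adjacent block meets $\eta$;
- every site reachable from it within $B(z,14\rho)$ without touching $\eta$ is unrevealed.

**Lemma 3.** *Take $N$ free blocks whose boxes $B(z,14\rho)$ are disjoint. Let $G$ of them have a tame circuit joined to $\eta$. Then, conditionally on the revealed sites, $\mathbb E\theta^G\le e^{-cN}$.*

*Proof.* Replace the revealed sites by independent copies. By RSW and Harris, the following occur together with probability at least $c$: the block has a circuit, there is an open circuit in $B(z,14\rho)\setminus B(z,7\rho)$, and an open path joins $B(z,\rho)$ to $\partial B(z,14\rho)$.

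The larger circuit meets $\eta$. Follow these paths from the block's circuit until they first touch $\eta$. Only unrevealed sites are used, so the connection is also present in the true configuration. The circuit is moreover tame with probability at least $c-\varepsilon\ge c/2$. These events are independent for the $N$ blocks. ∎

As a first application, let $\eta=\gamma$ be any circuit of scale $n$, and let $\rho=\rho(t)\le n/100$. In each column of blocks near the centre, descend from the middle row to the last block that misses $\gamma$. That block is free, and every tenth column gives $N\ge cn/\rho$.

Condition on everything outside the tame circuits of these blocks. Then $Y_\gamma$ is a constant plus $G$ independent terms, so $|\mathbb Ee^{itY_\gamma}|\le\mathbb E\theta^G$. Since $n/\rho\ge c(|t|s(n))^{1/2}$, we obtain

$$|\mathbb Ee^{itY_\gamma}|\le C\exp\big(-c(|t|s(n))^{1/2}\big).$$

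This bound is trivial if $\rho>n/100$, so it holds for all $|t|\le\pi$. Fourier inversion gives

$$|\mathbb P(Y_\gamma=j+1)-\mathbb P(Y_\gamma=j)|\le C/s(n)^2\quad\text{for all } j. \tag{8}$$

*The number of clusters of a given mass.* For a connected set $\mathcal A\subset\mathbb T$, let $P(\mathcal A)$ be the probability that it is a cluster. Put $d(\mathcal A)=1+\operatorname{diam}\mathcal A/\ell$.

**Lemma 4.** *For all $m\ge2$,*

$$k(m)\le\sum_{|\mathcal A|=m}P(\mathcal A)\,d(\mathcal A)^2\le C\frac um,\qquad|k(m+1)-k(m)|\le C\frac u{m^2}. \tag{9}$$

*For admissible $m$,*

$$k(m)\ge c\,u/m. \tag{10}$$

*Proof of (9).* Let $R$ run over the powers of two up to $L/20$. Class $R$ consists of the clusters with diameter in $[R,2R)$, except that the last class takes all diameters at least $R$. Let $k_R(m)$ be the mean number of clusters of mass $m$ in class $R$, and put $S=s(R)$. We claim that

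$$\Big|\sum_mk_R(m)e^{itm}\Big|\le C(L/R)^2\exp\big(-c(|t|S)^{1/2}\big),\qquad|t|\le\pi. \tag{11}$$

By Lemma 1(iii) we may assume that $\rho=\rho(t)\le R/1000$. Divide $\mathbb T$ into $O((L/R)^2)$ rectangular cells with sides between $R/20$ and $R/10$. Assign each cluster of the class to the first cell it meets, in a fixed order.

Fix a cell and a site $z$ in it. Tile $B(z,R)$ with blocks of scale $\rho$, and condition on everything outside their tame circuits. The interiors of the circuits do not affect the connections among the remaining sites. They do not affect the class of a large cluster either, since an interior lies in the bounding rectangle of its circuit. Finally, a cell that meets an interior also meets its circuit.

The conditioning thus identifies the clusters assigned to the cell. By Lemma 2, the cell contributes at most $\mathbb E\sum_{\mathcal C}\theta^{G(\mathcal C)}$ to the left side of (11), where $G(\mathcal C)$ counts the tame circuits in $\mathcal C$.

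Each assigned cluster crosses, in the short direction, one of the four rectangles covering $B(z,2R/5)\setminus B(z,R/5)$. Consider a rectangle crossed from left to right; the other orientation is the same. Let $\eta_1$ be its lowest open crossing, and let $\eta_{i+1}$ be the lowest one strictly above $\eta_i$. Every crossing cluster contains some $\eta_i$. By RSW and BK, $\eta_i$ exists with probability at most $(1-c)^i$.

Given $\eta_i$, the sites above it in the vertical strip over the rectangle are unrevealed. In each column away from the sides of the strip, the block just above the highest one meeting $\eta_i$ is free. Lemma 3 and a sum over $i$ bound the contribution of the cell by $Ce^{-cR/\rho}$. This proves (11).

Write $\Delta$ for the forward difference in $m$. Fourier inversion of (11) gives $|\Delta^2k_R|\le C(L/R)^2S^{-3}$. Lemma 1, applied cell by cell, gives for every $p$

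$$\sum_{j\ge m}k_R(j)\le C_p(L/R)^2(1+m/S)^{-3p}.$$

For every $h>0$ we also have

$$|\Delta k_R(m)|\le Ch^{-2}\sum_{j\ge m}k_R(j)+Ch\sup|\Delta^2k_R|.$$

This is obvious for $h\le1$. For integer $h$ it follows by averaging $\Delta k_R(m+i+i')$ over $0\le i,i'<h$, and the other $h$ follow by rounding. Take $h=S(1+m/S)^{-p}$, and then sum $|\Delta k_R(j)|$ over $j\ge m$. As $p$ is arbitrary,

$$k_R(m)+S\,|\Delta k_R(m)|\le C_p(L/R)^2S^{-1}(1+m/S)^{-p}. \tag{12}$$

Sum (12) over $R$ with $p=4$, inserting the weight $(1+R/\ell)^2$ for the first bound in (9). By (3), the terms decay geometrically on both sides of $R\asymp\ell$. This gives (9).

*Proof of (10).* Take a row of $2J$ adjacent blocks of scale $n$, and now put $S=s(n)$. Ask that every block have a circuit, that an open path along the row join all these circuits, and that a closed circuit surround the row within distance $2n$. By RSW and Harris this has probability at least $e^{-C_2J}$. The open circuits then lie in one cluster $\mathcal C$, all of whose sites have arms of length $n$.

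Lemma 1(i) gives an exponential moment for $V/S$, and counts in distant blocks are independent. By Hölder's inequality, the number of sites near the row with such arms exceeds $b_1JS$ with probability at most $e^{(C-cb_1)J}$. The probability that at least $J$ blocks have circuits that are not tame is at most $(4\varepsilon)^J$. For large $b_1$ and small $\varepsilon$, both independent of $J$, each bound is at most $\frac14e^{-C_2J}$.

Condition on everything outside the first $J$ tame circuits. With probability at least $\frac12e^{-C_2J}$ we then have a cluster $\mathcal C$, confined near the row, with

$$|\mathcal C|=Y_0+Y_1+\dots+Y_J.$$

Here $Y_0\le b_1JS$ is known, and $Y_1,\dots,Y_J$ are the independent masses inside the tame circuits.

By tameness there is $b_2$ with $\mathbb P(Y_i\le b_2S)\ge\frac12$. Put $b_3=4(b_1+b_2)$. By Lemma 1(iv) and tameness, there is $b_4$ with $\mathbb P(b_3S\le Y_i\le b_4S)\ge c$. By (8), we therefore have $\mathbb P(Y_i=j)\ge c/S$ on two intervals of radius $\delta S$. One is centred in $[0,b_2S]$ and the other in $[b_3S,b_4S]$. None of these constants depends on $J$, and we now fix $J\ge4b_4/\delta$.

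Choose one interval for each $i$. For large $n$, any integer within $J\delta S/4$ of the sum of the centres has at least $cS^{J-1}$ representations as a sum of elements of the chosen intervals. Switch the choices from low to high one at a time. The sum of the centres moves from at most $Jb_2S$ to at least $Jb_3S$, in steps of at most $b_4S\le J\delta S/4$. Hence

$$\mathbb P(Y_1+\dots+Y_J=j)\ge c/S\quad\text{for all } j\in[Jb_2S,\,Jb_3S].$$

Let $n$ be the least integer with $Jb_3s(n)\ge m$. Then $n\asymp\ell$, and $m\ge J(b_1+b_2)S$ because $s(n)\le4s(n-1)$. So $m-Y_0$ lies in the above range, and a cluster of mass exactly $m$ occurs near the row with probability at least $c/m$. There is room in $\mathbb T$ for $cu$ disjoint copies of this construction. ∎

*Fluctuations of cluster counts.* Let $f$ be a $\{0,1\}$-valued function of connected sets, equal to $1$ for masses above $m$ and to $0$ for masses below $m$. Let $W=\sum f(\mathcal C)$, summed over the clusters of an induced subgraph $H$ of $\mathbb T$.

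**Lemma 5.** *For admissible $m$ we have $\|W-\mathbb EW\|_4\le C\sqrt u$. If $\mathbb T\setminus H$ is empty or has diameter at most $L/10$, then $\operatorname{Var}W\asymp u$ and*

$$\sup_j\Big|\mathbb P(W=j)-\frac1{\sqrt{\operatorname{Var}W}}\,\varphi\Big(\frac{j-\mathbb EW}{\sqrt{\operatorname{Var}W}}\Big)\Big|\le C\frac{\log^4u}{u}. \tag{13}$$

*Proof.* For low frequencies we use the Stein–Tikhomirov method [12], with a multilevel decomposition of the kind studied by Fischer [13].

The *level* of a cluster is the least $j\ge0$ for which its diameter is below $2^j\ell$. There are $O(\log u)$ levels. At level $j$, divide $\mathbb T$ into $O(u4^{-j})$ cells with sides of order $2^j\ell$, and assign each cluster of that level to the first cell it meets. Then

$$\bar W:=W-\mathbb EW=\sum_aX_a,$$

where $a$ runs over pairs of a level and a cell, and $X_a$ is the centred contribution of $a$. By Lemma 1(iii), $\|X_a\|_p\le C_p$. Each $X_a$ depends only on a neighbourhood $F_a$ of its cell, of diameter $O(2^j\ell)$.

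Each level splits into boundedly many independent families. By the Marcinkiewicz–Zygmund inequality, a sum of $N$ variables from one level has $p$-norm at most $C_p\sqrt N$. Summing over the levels gives $\|\bar W\|_4\le C\sqrt u$.

For a set $F$ of diameter $O(2^j\ell)$, let $Z_F$ be the sum of those $X_b$ for which $F_b$ meets $F$. Then $\bar W-Z_F$ is independent of the sites in $F$. Level $i$ supplies $O(1+4^{j-i})$ terms, so $\|Z_F\|_p\le C_p(2^j+\log u)$.

Put $\psi(t)=\mathbb Ee^{it\bar W}$ and $Z_a=Z_{F_a}$. Independence and Taylor's formula give

$$\mathbb E\big[X_ae^{it\bar W}\big]=\mathbb E\big[X_a(1-e^{-itZ_a})e^{it\bar W}\big]=it\,\mathbb E\big[X_aZ_ae^{it\bar W}\big]+O\big(t^2(2^j+\log u)^2\big).$$

The errors sum to $O(t^2u\log^2u)$.

Regroup $\sum_aX_aZ_a=\sum_aU_a$ by giving each product $X_aX_b$ to the index of higher level, with a fixed rule for ties. Then $\sum_a\mathbb EU_a=\operatorname{Var}W$ and $\|U_a\|_2\le C2^j$. Moreover $U_a$ depends only on a set $F$ of diameter $O(2^j\ell)$. Subtracting $Z_F$ in the exponent gives

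$$|\operatorname{Cov}(U_a,e^{it\bar W})|\le C|t|\,2^j(2^j+\log u),$$

and these bounds sum to $O(|t|u\log u)$. Thus $\psi'(t)=-t\operatorname{Var}W\,\psi(t)+O(t^2u\log^2u)$. Integrating,

$$\big|\psi(t)-e^{-t^2\operatorname{Var}W/2}\big|\le C|t|^3u\log^2u. \tag{14}$$

We next treat all frequencies $|t|\le\pi$. Take $n=\delta\ell$, with $\delta$ so small that the probability in Lemma 1(ii) for $B(4n)$ is at most $\frac12$. By Lemma 1(iv), $B(3n)$ contains a cluster of mass above $m$ with probability at least $c$.

Place $cu$ disjoint boxes $B(z,4n)$ in $H$. Reveal all sites outside their interiors. Reveal also the open clusters attached to their boundaries, and the neighbours of these clusters. The unrevealed set $\Omega_z$ in each box is surrounded by closed sites. So $W$ is conditionally a constant plus independent counts $W_z$ in the sets $\Omega_z$.

By RSW, the events $\Omega_z\supset B(z,3n)$ have probability at least $c$, and they are independent. On such an event $q=\mathbb P(W_z\ge1)$ lies in $[c,\frac12]$. The event $\{W_z\ge1\}$ is increasing, and $W_z\ge2$ implies that it occurs twice disjointly. By BK, $\mathbb P(W_z=1)\ge q-q^2$. Both values $0$ and $1$ thus have probability at least $c$, so $|\mathbb Ee^{itW_z}|\le1-ct^2$. Consequently

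$$|\psi(t)|\le e^{-ct^2u},\qquad|t|\le\pi.$$

Letting $t\to0$ gives $\operatorname{Var}W\ge cu$. Fourier inversion gives (13), using (14) for $|t|\le C\sqrt{(\log u)/u}$ and the last bound elsewhere. ∎

*From counts to ranks.* Break ties in mass by comparing first sites in a fixed order. For $|\mathcal A|=m$, let $f_{\mathcal A}$ be the indicator of the sets that would be ranked ahead of $\mathcal A$. Given that $\mathcal A$ is a cluster, the configuration off $\mathcal A$ and its neighbours is ordinary percolation. Let $W_{\mathcal A}$ be the sum of $f_{\mathcal A}$ over the clusters of that subgraph. We have the exact identity

$$\mathbb P(M_r=m)=\sum_{|\mathcal A|=m}P(\mathcal A)\,\mathbb P(W_{\mathcal A}=r-1). \tag{15}$$

Let $m$ be admissible, and consider counts that ignore masses below $m/2$. Deleting a connected set $\mathcal B$ and its neighbours affects only the clusters that come within distance $2$ of $\mathcal B$. By Lemma 1(iii), it changes such a count by $O(d(\mathcal B)^2)$ in $2$-norm. In particular, conditioning $\mathcal B$ to be a cluster shifts the mean by $O(d(\mathcal B)^2)$.

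Suppose that two such counts $W,W'$ on $\mathbb T$ come from functions $f,f'$ that differ only at $h$ masses in $[m/2,2m]$. Expanding $\operatorname{Cov}(W-W',W+W')$ over the possible clusters and using (9), we get

$$|\operatorname{Var}W-\operatorname{Var}W'|\le C\sum_{\mathcal B}|f-f'|(\mathcal B)\,P(\mathcal B)\,d(\mathcal B)^2\le Chu/m. \tag{16}$$

Compare $W_{\mathcal A}$ first with the sum of $f_{\mathcal A}$ over the clusters of $\mathbb T$, and then compare that sum with $N_m$. This gives

$$|\mathbb EW_{\mathcal A}-\nu(m)|+\big|\sqrt{\operatorname{Var}W_{\mathcal A}}-\sqrt{v(m)}\big|\le C\big(u/m+d(\mathcal A)^2\big). \tag{17}$$

A Gaussian density with variance of order $u$ has derivatives $O(1/u)$ in its mean and its standard deviation. By (13) and (17),

$$\mathbb P(W_{\mathcal A}=r-1)=\frac1{\sqrt{v(m)}}\varphi\Big(\frac{r-\nu(m)}{\sqrt{v(m)}}\Big)+O\Big(\frac{\log^4u+d(\mathcal A)^2}{u}+\frac1m\Big).$$

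If $\operatorname{diam}\mathcal A>L/20$, then (13) may not apply, but this estimate is trivial because $d(\mathcal A)^2\ge cu$. Inserting it in (15) and using (9), we obtain, for every $r$,

$$\mathbb P(M_r=m)=\frac{k(m)}{\sqrt{v(m)}}\varphi\Big(\frac{r-\nu(m)}{\sqrt{v(m)}}\Big)+O\Big(\frac{\log^4u}{m}+\frac u{m^2}\Big). \tag{18}$$

*Proof of Theorem 1.* Summing (9) gives $\nu(m)\le Cu(m)$. Summing (10) gives $\nu(m)-\nu(2m)\ge cu(m)$ for admissible $m$. For suitable $r_0$ and $c_0$, all masses in $[\mu/2,2\mu]$ are therefore admissible, and $u(\mu)\asymp r$. It follows that

$$\mu\asymp s(L/\sqrt r),\qquad v(\mu)\asymp r,\qquad k(\mu)\asymp r/\mu,\qquad \sigma\asymp\mu/\sqrt r.$$

If $M_r\ge\mu+2$, then $N_{\mu+2}\ge r>\nu(\mu+2)+k(\mu+1)$. If $M_r\le\mu-2$, then $N_{\mu-1}<r\le\nu(\mu-1)-k(\mu-1)$. Chebyshev's inequality gives (6).

For (5) we may assume $\sigma\ge1$, since it is trivial otherwise. Put $w=(m-\mu)/\sigma$. There are three ranges.

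*Central masses, $|w|\le\log^2r$.* By (9) and (16), both $k(m)/k(\mu)$ and $v(m)/v(\mu)$ equal $1+O(|w|/\sqrt r)$. Also

$$\nu(m)=\nu(\mu)-w\sqrt{v(\mu)}+O(w^2),\qquad 0\le\nu(\mu)-r<k(\mu)=\sqrt{v(\mu)}/\sigma.$$

The argument of $\varphi$ in (18) is thus $w+O(w^2/\sqrt r+1/\sigma)$. Multiplying (18) by $\sigma$ gives (5).

*Other masses $m\ge\mu/2$.* Here $\varphi(w)$ is negligible. The previous expansion and the monotonicity of $\nu$ give $|r-\nu(m)|\ge c\sqrt r\log^2r$. For admissible $m$, we have $v(m)\le Cr$, so the main term of (18) is at most $C\sigma^{-1}e^{-c\log^4r}$. The error term is at most of the same order as before. For the remaining $m$ we have $u(m)<u_0$, so $\mathbb P(M_r=m)\le k(m)\le C/\mu$. This suffices because $\sigma/\mu\asymp r^{-1/2}$.

*Small masses, $m<\mu/2$.* Again it suffices to prove $\mathbb P(M_r=m)\le C/\mu$. If $m\ge m_0$, then $\nu(m)-r\ge\nu(m)-\nu(2m)\ge cu$. For $\operatorname{diam}\mathcal A\le\delta L$ with $\delta$ small, (17) gives $\mathbb EW_{\mathcal A}-r\ge cu/2$. The fourth moment bound then gives $\mathbb P(W_{\mathcal A}=r-1)\le Cu^{-2}$. These sets contribute at most $C/(mu)\le C/(\mu r)$ to (15). By (12), the larger sets contribute at most $C/s(L)\le C/\mu$. Finally, Chebyshev's inequality gives

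$$\mathbb P(M_r<m_0)=\mathbb P(N_{m_0}<r)\le C/L^2\le C/\mu.\qquad∎$$

*Proof of Theorem 2.* We use two published results for the triangular lattice.

- For every $t>0$, $s(tn)/s(n)\to t^D$ as $n\to\infty$, where $D=91/48$. See [14], and Proposition 4.9 with the proof of Theorem 5.1 in [15].
- For each $i$, the $i$th largest cluster mass in $\Lambda_n$, divided by $s(n)$, converges in distribution [8, Theorem 3.1].

Let $\mathbb G$ be a torus or a square $\Lambda_n$, and put $\bar u=|\mathbb G|/\ell^2$. Discard from $N_m(\mathbb G)$ the clusters of diameter at least $K\ell$. The level decomposition in the proof of Lemma 5 applies to $\mathbb G$. It shows that this changes the mean by $O(\bar u/K^2)$ and the standard deviation by $O(\sqrt{\bar u}/K)$.

What remains is $\sum_z\xi_z$, where $\xi_z=1/|\mathcal C|$ if $z$ lies in a counted cluster $\mathcal C$, and $\xi_z=0$ otherwise. Each $\xi_z$ depends only on the sites within $K\ell$ of $z$. Their sums over boxes of side $\ell$ have bounded second moments. Up to boundary terms $O_K(\sqrt{\bar u})$, the mean and variance of $\sum_z\xi_z$ are therefore $|\mathbb G|$ times quantities depending only on $m$ and $K$.

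Hence, given $\delta>0$, each of $\mathbb EN_m(\mathbb G)/\bar u$ and $\operatorname{Var}N_m(\mathbb G)/\bar u$ varies by at most $\delta$ among all $\mathbb G$ with $\bar u$ large enough. This holds uniformly in $m$.

Fix a small $x>0$ that is not an atom of any of the limit laws in [8]. As $m\to\infty$, choose $n$ with $m/s(n)\to x$. Then $N_m(\Lambda_n)$ converges in distribution. By Lemma 1(iii) its mean and variance converge too, and $\bar u$ tends to a constant multiple of $x^{-2/D}$. Taking $x$ small and using the comparison above, we find constants $a_1,a_2$ with

$$\nu(m)\sim a_1u(m),\qquad v(m)\sim a_2u(m)\qquad\text{as } m\to\infty,\ u(m)\to\infty.$$

They are positive and finite by Lemmas 4 and 5.

Now $u(tm)/u(m)\to t^{-1/\lambda}$, and (9) gives $\nu(m)-\nu((1+\delta)m)=\delta m\,k(m)+O(\delta^2u)$ for large $m$. Letting $\delta\to0$ after $m,u\to\infty$ gives $k(m)\sim a_1u(m)/(\lambda m)$. Substitution in (4) proves the first assertion, with

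$$A=a_1^{\lambda},\qquad\kappa=\lambda\sqrt{a_2/a_1}.$$

For (7) we need the centre more precisely. Let $\nu_\infty(m)$ be the number per site of clusters of mass at least $m$ in the plane. Clusters of diameter below $L/20$ have the same density on $\mathbb T$ and in the plane. By Lemma 1(iii), the others have density $O(L^{-2})$ in both. So

$$\nu(m)=L^2\nu_\infty(m)+O(1),$$

and in particular $\nu_\infty(m)\sim a_1/\ell(m)^2$. If $m/s(L)\to x$, it follows that $\nu(m)=(x/A)^{-1/\lambda}+O(1)$. For fixed $r$, every limit point of $\mu/s(L)$ is therefore $Ar^{-\lambda}(1+O(1/r))$. This error is smaller than the width by a factor of order $r^{-1/2}$, so (5) gives (7). ∎

Three consequences bear directly on the proposal (2).

a) *The Gaussian law.* On both lattices, $(M_r-\mu)/\sigma$ is asymptotically standard normal whenever $r\to\infty$ and $\sigma\to\infty$. This confirms the shape seen in [3]. The relative width, however, is of order $r^{-1/2}$. The form (2) would keep it fixed, and so cannot hold asymptotically. It is replaced by (7).

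b) *The exponent $\zeta$.* When $r$ and $\sigma$ are large, (5) gives $\mathcal P_{\max}\asymp\sqrt r/x_{\max}$, with $x_{\max}\asymp s(L/\sqrt r)/s(L)$. On the triangular lattice this means

$$\zeta=1+\frac1{2\lambda}=1+\frac1D=\frac{139}{91}\approx1.527.$$

On the square lattice, (3) alone gives $c\,x_{\max}^{-3/2}\le\mathcal P_{\max}\le C\,x_{\max}^{-5/3}$. Neither $1$ nor $1.25$ can therefore be the asymptotic exponent in the model simulated in [3]. The value $1$ came from assuming a fixed relative width.

c) *Freezing.* When $\sigma\to0$, (6) confines $M_r$ to $\{\mu-1,\mu,\mu+1\}$ with probability tending to one. On the triangular lattice $\sigma\asymp(L/\sqrt r)^{D+o(1)}/\sqrt r$. The change from Gaussian to frozen masses thus occurs at $r=L^{2D/(D+1)+o(1)}=L^{182/139+o(1)}$.

In conclusion, a ranked mass is Gaussian because it is a quantile of a cluster count with Gaussian fluctuations, and because the mean count varies smoothly with the mass. We have not evaluated $A$ or $\kappa$, and we do not claim that the power of the logarithm in (5) is optimal. On the square lattice we have determined the centre and the width only up to constant factors.
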